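\documentclass{llncs}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Sec}{\mathrm{Sec}}

\begin{document}

\title{Coarse Equilibria of Bayesian First-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study coarse equilibria, the outcomes of no-regret learning, in first-price auctions with arbitrary independent private values. We show that competition alone forces all of them close to a single outcome, at rates that do not depend on the priors. If no player has the highest value more than a $1/k$ fraction of the time, then the welfare is at least $1-e^{-(1+1/2+\dots+1/k)}$ of the optimum, and this is tight. The distribution of the price is determined, and the revenue equals the second-price revenue, up to $O(1/\sqrt k)$ times the optimal welfare. This rate is tight even without overbidding.

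For $n$ players with a common prior we determine the possible pairs of revenue and welfare, for every prior. The revenue is always at least $(\sqrt n-1)/(\sqrt n+1)$ of the Bayes--Nash revenue, and this is tight for every $n$. The same bound, relative to the second-price revenue, holds for asymmetric priors with $1/n$ replaced by a Herfindahl index.
\end{abstract}

\section{Introduction}

Auction theory predicts prices by solving for a Bayes--Nash equilibrium. Many bidders today are learning algorithms, and the usual guarantee of such an algorithm is much weaker: in the long run it does as well as any fixed bidding rule. The average play of these algorithms is only known to approach the set of {\em coarse equilibria}, and a coarse equilibrium can look very much like collusion \cite{KN22,NZ26}. How much of the classical prediction can a seller still rely on?

Feldman, Lucier and Nisan \cite{FLN16} answered this for the first-price auction with full information. The revenue can drop to $1-2/e$ of the second-highest value and no further. With $n$ players of equal value, the lost fraction is at most $n/e^{n-1}$.

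In this paper we answer it for the standard Bayesian model, where values are private and independent. Here the welfare of a coarse equilibrium is at least $1-1/e$ of the optimum \cite{ST13,HST15}, compared with $1-1/e^2$ for Bayes--Nash equilibria \cite{JL23}. Less is known about prices. The revenue guarantees of \cite{HHT14} concern Bayes--Nash equilibria with regular priors, and use reserves or duplicate bidders. Ahunbay and Bichler \cite{AB25} proved that if the players have a common strictly concave prior, use symmetric strategies, and have no regret at any single value, then they play the Bayes--Nash equilibrium. They also showed that this can fail without concavity, which has motivated stronger solution concepts \cite{BD26}.

To see what can go wrong, let Alice and Bob have values that are uniform on $[0,1]$. In the Bayes--Nash equilibrium each bids half of his or her value, and the revenue is $1/3$. Now let them share a random number $Q$, uniform on $[0,1/3]$, and let a player of value $v$ bid $Q+\epsilon v$. The higher value still wins, but the revenue is only about $1/6$. No fixed bidding rule does better for either player, so this is a coarse equilibrium.\footnote{Up to $O(\epsilon)$, each player earns $(2/3-1/6)/2=1/4$. Against $Q$, a value $v\le 2/3$ earns at most $3v^2/4$ and a higher value earns at most $v-1/3$. These average to $13/54<1/4$.}

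Does competition remove such outcomes? For a fixed bounded prior and $n\to\infty$ the answer is an easy yes, since many players are then close to the top of the support. That says little about a market in which, however many players there are, only a few are serious contenders in any one auction. Our first result needs only that no player dominates the market. Call the probability that a player has the highest value her {\em share}. Write $\Opt$ for the optimal welfare and $H_k=1+1/2+\dots+1/k$.

\vspace{0.1in}
\noindent {\bf Theorem:} Take any independent priors under which every share is at most $1/k$. In every coarse equilibrium the welfare is at least $(1-e^{-H_k})\Opt$, and the revenue is within $3\,\Opt/\sqrt k$ of the second-price revenue. The distribution of the price is within earth-mover distance $3\,\Opt/\sqrt k$ of an explicit distribution that depends only on the priors.
\vspace{0.1in}

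Every Bayes--Nash equilibrium is a coarse equilibrium, so in such a market all no-regret outcomes are close to the Bayes--Nash outcome. The case $k=1$ of the welfare bound is the familiar $1-1/e$, and the loss is at most $0.57/k$ in general. Efficiency of no-regret play in large markets was established for uniform-price auctions in \cite{FILRS16}. Revenue equivalence of large asymmetric auctions was studied asymptotically, for Bayes--Nash equilibria, in \cite{FGG18}.

\vspace{0.1in}
\noindent {\bf Theorem:} The welfare bound is attained for every $k$. The rate $1/\sqrt k$ cannot be improved, even if the players have a common prior, never overbid, and have no regret at any single value.
\vspace{0.1in}

Thus the exponential rate of \cite{FLN16} does not survive private information. We next look for the exact multiplicative loss in revenue. Say that the market has {\em concentration at most $h$} if, at every price $x$, the Herfindahl index of demand is at most $h$; that is, $\sum_i \Pr[v_i>x]^2\le h\,(\sum_i\Pr[v_i>x])^2$. A common prior gives $h=1/n$.

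\vspace{0.1in}
\noindent {\bf Theorem:} If the concentration is at most $h<1$, then the revenue of every coarse equilibrium is between $\frac{1-\sqrt h}{1+\sqrt h}$ and $\frac{1+\sqrt h}{1-\sqrt h}$ times the second-price revenue. Both bounds are tight for $n$ players with a common prior, for every $n\ge2$.
\vspace{0.1in}

So two symmetric learners pay at least $17\%$ of the Bayes--Nash revenue, nine pay at least half, and a hundred pay at least $81\%$, whatever the prior. Some bound on concentration is needed, even for Bayes--Nash equilibria.\footnote{Let Alice have value $1$, and let Bob have value $1$ with probability $p$ and $0$ otherwise. The equilibrium revenue is $p^2$, while the second-price revenue is $p$. See \cite{MR00} for examples of this kind.}

All of these bounds come from one comparison. In the {\em Poisson market with parameter $\theta$}, each player is replaced by a Poisson number of independent copies of herself, with mean $\theta$. Such markets are classical \cite{MM87,M98}. We let the real players deviate to the bids that they would make in this imaginary market. For a single value this is the randomized deviation of Syrgkanis and Tardos \cite{ST13}, and deviations to equilibrium bids also underlie the dual solutions in \cite{AB25}. The Poisson bids have the property that the gains of all players together depend on the price only through its distance from one threshold. For a common prior the comparison loses nothing.

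\vspace{0.1in}
\noindent {\bf Theorem:} For every common prior, the infimum and the supremum of the revenue over coarse equilibria are the second-price revenues of two Poisson markets, whose parameters solve one explicit equation. The whole set of pairs of revenue and welfare has an explicit description, up to closure.
\vspace{0.1in}

For Alice and Bob above, the infimum is about $0.075$. Closest to this result in aim is recent work of Zhang \cite{Z26}, who minimizes the revenue of coarse equilibria over all information structures; Bergemann, Brooks and Morris \cite{BBM17} did so for Bayes--Nash equilibria. In our setting the information structure is fixed: each player knows her value and may base a deviation on it. Our constructions have the players bid almost identically, a device taken from \cite{FLN16} that also appears in \cite{Z26}.

The constructions that attain the exact constants use overbidding, and those for revenue also use the fact that regret is averaged over a player's values. When these are ruled out we determine the order of the worst-case revenue loss, but not its constant. We end by showing that the comparison extends to simultaneous auctions.

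\section{Preliminaries}

One item is sold to $n\ge2$ players. Their values $v_1,\dots,v_n\ge0$ are independent, have finite expectations, and are not all almost surely zero. The priors may differ, have atoms, or be unbounded. The highest bid wins and is paid.

A {\em profile} consists of a random seed $\omega$, independent of the values, and measurable bids $b_i=b_i(v_i,\omega)\ge0$. We write $u_i=E[(v_i-b_i)1_{i\text{ wins}}]$ for the utility of player $i$.

\begin{definition}
A profile is a \emph{coarse equilibrium} if for every player $i$ and every measurable $d\colon[0,\infty)\to[0,\infty)$,
\[
u_i\ \ge\ E\big[(v_i-d(v_i))\,1_{d(v_i)\text{ wins against } b_{-i}}\big].
\]
It is \emph{type-wise} if the same comparison holds conditionally on $v_i$.
\end{definition}

The first notion is the usual coarse equilibrium of the game whose strategies are bidding functions. The type-wise notion, used in \cite{HST15,AB25}, is more demanding. Our guarantees are for the first, so they cover both, as well as correlated and Bayes--Nash equilibria.

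Let $P=\max_i b_i$ be the price and $G$ its distribution function. Let $\Rev=E[P]$, and let $\Wel$ be the expected value of the winner, so that $\sum_iu_i=\Wel-\Rev$. Let $\Opt$ and $\Sec$ be the expected highest and second-highest values. A player can always bid $0$, so $\Rev\le\Wel\le\Opt<\infty$ in a coarse equilibrium. For $x\ge 0$ put
\[
p_i(x)=\Pr[v_i>x],\qquad \Lambda(x)=\sum_ip_i(x),\qquad N_x=|\{i:v_i>x\}|.
\]
Then $\Opt=\int_0^\infty\Pr[N_x\ge1]\,dx$ and $\Sec=\int_0^\infty\Pr[N_x\ge2]\,dx$.

\subsection{Tie Breaking}

Ties between bids may be broken by any rule, possibly randomized, that depends only on the bids. We choose a particular rule in Theorem~\ref{thm:wel-tight}. Every other result, including every other construction, holds for all rules.

\subsection{The Poisson Market}

In the Poisson market with parameter $\theta>0$, the number of values above $x$ is Poisson with mean $\theta\Lambda(x)$. The expected highest and second-highest values are therefore
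\[
W(\theta)=\int_0^\infty\!\big(1-e^{-\theta\Lambda(x)}\big)dx,\qquad
R(\theta)=\int_0^\infty\!\big(1-(1+\theta\Lambda(x))e^{-\theta\Lambda(x)}\big)dx .
\]
Since $\Lambda$ is bounded and integrable, these functions are finite and smooth. We have $W''<0$ and $R(\theta)=W(\theta)-\theta W'(\theta)$, so $R$ is positive and strictly increasing. We abbreviate $W=W(1)$ and $R=R(1)$. Note that $W\le\Opt$.

It is convenient to list the values of all players together, from high to low. Let $t_0=\Lambda(0)$, and for $t>0$ let $a(t)=\inf\{x\ge0:\Lambda(x)\le t\}$ be the value of {\em rank} $t$. Then $a(t)>x$ exactly when $t<\Lambda(x)$. In particular $a$ is non-increasing, is positive on $(0,t_0)$ and vanishes afterwards. Also,
\begin{equation}\label{eq:rank}
\int_0^\infty\phi(a(t))\,dt=\sum_iE[\phi(v_i)]
\qquad\text{for measurable $\phi\ge0$ with $\phi(0)=0$.}
\end{equation}
The {\em Poisson bid} of rank $t$ is
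\[
\beta_\theta(t)=\theta\int_t^\infty a(s)e^{\theta(t-s)}ds .
\]
Let $\tau$ be exponential with rate $\theta$, let $P_\theta=\beta_\theta(\tau)$, and let $G_\theta$ be the distribution function of $P_\theta$. This is the equilibrium price of the first-price auction in the Poisson market, but we need only the following facts about it.

\begin{lemma}\label{lem:poisson}
For every $\theta>0$:
\begin{enumerate}
\item[(a)] $\beta_\theta$ is absolutely continuous, $\beta_\theta\le a$, and $-\beta_\theta'=\theta(a-\beta_\theta)$ almost everywhere. It decreases strictly from $W(\theta)$ to $0$ on $[0,t_0]$ and vanishes afterwards.
\item[(b)] $E[P_\theta]=R(\theta)$.
\item[(c)] If $v\ge0$, $t\in[0,t_0]$ and $b=\beta_\theta(t)$, then $(v-b)G_\theta(b)=\theta\int_t^\infty(v-a(s))e^{-\theta s}ds$. For all $v,b\ge0$ we have $(v-b)G_\theta(b)\le\int_0^ve^{-\theta\Lambda(x)}dx$.
\item[(d)] $W(\theta)/\theta\ge W+(1-\theta)R$.
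\end{enumerate}
\end{lemma}

\begin{proof}
The bid $\beta_\theta(t)$ is an average of $a(s)$ over $s>t$, so it is strictly below $a(t)$ for $0<t<t_0$. Differentiating gives the equation in (a). Substituting $a(s)=\int_0^\infty1_{s<\Lambda(x)}dx$ gives $\beta_\theta(0)=W(\theta)$ and $E[P_\theta]=\theta^2\int_0^\infty s\,a(s)e^{-\theta s}ds=R(\theta)$.

The identity in (c) follows from $G_\theta(\beta_\theta(t))=e^{-\theta t}$. Its right side is at most $E[(v-a(\tau))^+]=\int_0^ve^{-\theta\Lambda(x)}dx$, and a bid above $W(\theta)$ is worse than $W(\theta)$.

For (d), the function $W(\theta)/\theta=\int_0^\infty\int_0^{\Lambda(x)}e^{-\theta y}\,dy\,dx$ is convex, and its derivative at $1$ is $-R$. \qed
\end{proof}

\section{The Price in a Coarse Equilibrium}

This section shows that every coarse equilibrium has at least the welfare $W$ of the Poisson market, and that its price can differ from the Poisson price only to the extent that its welfare exceeds $W$. We first add up the players' deviations.

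\begin{lemma}\label{lem:dev}
In every coarse equilibrium, every measurable $\gamma$ with $0\le\gamma\le a$ satisfies
\[
\Wel-\Rev\ \ge\ \int_0^\infty\big(a(t)-\gamma(t)\big)\Pr[P<\gamma(t)]\,dt .
\]
\end{lemma}

\begin{proof}
Let $\Psi(v)=\sup_{0\le b\le v}(v-b)\Pr[P<b]$. By left-continuity it suffices to take the supremum over rational $b$. So for any $\epsilon>0$ there is a measurable $d$, with $d(v)\le v$, that attains $\Psi(v)$ up to $\epsilon$ for every $v$.

The bids of the other players are independent of $v_i$, and their maximum is at most $P$. Hence, whatever her value, player $i$ wins with a bid $b$ with probability at least $\Pr[P<b]$. Deviating to $d$ shows that $u_i\ge E[\Psi(v_i)]-\epsilon$. Let $\epsilon\to0$, sum over $i$, and use \eqref{eq:rank} to get $\Wel-\Rev\ge\int_0^\infty\Psi(a(t))\,dt$. This is at least the stated integral. \qed
\end{proof}

\begin{lemma}\label{lem:main}
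In every coarse equilibrium, for every $\theta>0$,
\begin{equation}\label{eq:main}
\theta\,(\Wel-\Rev)+\Rev\ \ge\ W(\theta).
\end{equation}
\end{lemma}

\begin{proof}
Take $\gamma=\beta_\theta$ in Lemma~\ref{lem:dev}. By Lemma~\ref{lem:poisson}(a), the substitution $b=\beta_\theta(t)$ gives
\[
\theta(\Wel-\Rev)\ \ge\ \int_0^{W(\theta)}\Pr[P<b]\,db\ =\ E[(W(\theta)-P)^+]\ \ge\ W(\theta)-\Rev. \quad\qed
\]
\end{proof}

If player $i$ can gain at most $\epsilon_i$ by deviating, the same proof gives \eqref{eq:main} with $\theta\sum_i\epsilon_i$ added on the left. This applies to repeated auctions with fresh values in each round. Take the seed to be a uniformly random round, together with the earlier history and the players' coins. Then $\epsilon_i$ is the expected average regret of player $i$ against fixed bidding functions.

\begin{theorem}\label{thm:master}
In every coarse equilibrium, $\Delta=\Wel-W$ satisfies
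\[
\big(\sqrt{\Rev}-\sqrt R\big)^2\le\Delta
\qquad\text{and}\qquad
\int_0^\infty|G(b)-G_1(b)|\,db\le2\sqrt{\Delta(\Delta+2R)} .
\]
\end{theorem}

\begin{proof}
Divide \eqref{eq:main} by $\theta$ and apply Lemma~\ref{lem:poisson}(d). This gives
\[
\Delta\ \ge\ \Rev+R-\Rev/\theta-\theta R .
\]
The supremum of the right side over $\theta>0$ is $(\sqrt{\Rev}-\sqrt R)^2$, which proves the first claim.

For the second we let $\theta$ vary with the bid, according to whether $G$ is above or below $G_1$ there. The resulting deviation gains a first-order amount against $G$, and loses only a second-order amount against $G_1$. The outcome is the following estimate, proved in the Appendix.

\begin{proposition}\label{prop:dist}
For every $\delta\in(0,1)$, \ $\delta\int_0^\infty|G-G_1|\le\Delta+2R\delta^2/(1-\delta^2)$.
\end{proposition}

Take $\delta^2=\Delta/(\Delta+2R)$, or let $\delta\to0$ if $\Delta=0$. \qed
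\end{proof}

The truthful outcome of the second-price auction obeys the same constraint. This will let us compare the two formats.

\begin{lemma}\label{lem:second}
$(\sqrt{\Sec}-\sqrt R)^2\le\Opt-W$.
\end{lemma}

\begin{proof}
By the proof of the first claim of Theorem~\ref{thm:master}, it suffices to verify \eqref{eq:main} with $(\Opt,\Sec)$ in place of $(\Wel,\Rev)$. We do so separately at each $x$, where it reads
\[
\Pr[N_x=0]+(1-\theta)\Pr[N_x=1]\le e^{-\theta\Lambda}.
\]
For $\theta\le1$ the left side is at most $E[(1-\theta)^{N_x}]=\prod_i(1-\theta p_i)\le e^{-\theta\Lambda}$. For $\theta>1$, use $\Pr[N_x=1]\ge\Lambda\Pr[N_x=0]$. The left side is then at most $\Pr[N_x=0](1-(\theta-1)\Lambda)\le e^{-\Lambda}e^{-(\theta-1)\Lambda}$. \qed
\end{proof}

\section{Price of Anarchy with Small Shares}

Let $k\ge1$ be an integer. We say that {\em all shares are at most $1/k$} if ties among the highest values can be resolved, possibly at random, so that each player comes first with probability at most $1/k$.

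\begin{theorem}\label{thm:wel}
If all shares are at most $1/k$, then every coarse equilibrium has $\Wel\ge W\ge(1-e^{-H_k})\Opt$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:master} gives $\Wel\ge W$. It remains to show, for each fixed $x$, that
\begin{equation}\label{eq:layer}
1-e^{-\Lambda}\ \ge\ (1-e^{-H_k})\Pr[N_x\ge1].
\end{equation}
We first replace the players by ones who use up their shares one after another, and then estimate the resulting sum.

Order the players so that $p_1\ge\dots\ge p_n$, and let $y_m=\prod_{i>m}(1-p_i)$. Then $\Pr[N_x\ge1]=1-y_0$. With probability $y_m-y_0$, some value exceeds $x$ and all such values belong to the first $m$ players. One of these players then comes first, so $y_m-y_0\le m/k$. In other words,
\[
y_m\le z_m:=\min\{1,\ y_0+m/k\},\qquad z_0=y_0,\qquad z_n=1.
\]
Put $q_m=1-z_{m-1}/z_m$. We claim that $\Lambda\ge\sum_mq_m$. Indices with $p_m=1$ come first and satisfy $p_m\ge q_m$. For each later index let $d_m=\ln\frac{1-q_m}{1-p_m}$, which is finite. Then
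\[
p_m-q_m=(1-p_m)(e^{d_m}-1)\ge(1-p_m)d_m,\qquad
\sum_{i\ge m}d_i=\ln\frac{z_{m-1}}{y_{m-1}}\ge0 .
\]
The coefficients $1-p_m$ are non-negative and non-decreasing. Summation by parts therefore gives $\sum(1-p_m)d_m\ge0$ over these indices, and the claim follows.

Extend the harmonic numbers to $w>-1$ by $H(w)=\sum_{j\ge1}(\frac1j-\frac1{j+w})$. This function is concave, $H(0)=0$, and $H(w)-H(w-1)=1/w$ for $w>0$. Hence $H(w)-H(w-\ell)\le\ell/w$ for $\ell\in[0,1]$. With $w=kz_m$ and $\ell=k(z_m-z_{m-1})$ this says $q_m\ge H(kz_m)-H(kz_{m-1})$. Summing,
\[
\Lambda\ \ge\ H_k-H(ky_0).
\]
We finish with a known property of the digamma function, whose short proof is in the Appendix.

\begin{proposition}\label{prop:convex}
The function $e^{H(w)}$ is convex for $w\ge0$.
\end{proposition}

It gives $e^{H(ky_0)}\le(1-y_0)+y_0e^{H_k}$. So $e^{-\Lambda}\le(1-y_0)e^{-H_k}+y_0$, which is \eqref{eq:layer}. \qed
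\end{proof}

The next construction matches this bound. For $k=1$ it is the example of Syrgkanis \cite{S14}.

\begin{theorem}\label{thm:wel-tight}
For every $k$ there is an auction in which all shares are at most $1/k$, and a type-wise coarse equilibrium of it with welfare $(1-e^{-H_k})\Opt$.
\end{theorem}

\begin{proof}
Player $0$ has value $0$. For $1\le i\le k$, player $i$ has value $1$ with probability $1/i$ and value $0$ otherwise. Thus $\Opt=1$. If ties between values go to the highest index, player $i\ge1$ comes first with probability $\frac1i\prod_{j>i}(1-\frac1j)=\frac1k$.

Let $u=e^{-H_k}$, and draw $Q$ with $\Pr[Q\le b]=u/(1-b)$ on $[0,1-u]$. Then $\Pr[Q=0]=u$ and $E[Q]=1-u-uH_k$. Player $0$ bids $Q$. A player $i\ge1$ whose value is $1$ bids $Q$ with probability $1/H_i$, independently of everything else. All other bids are $0$. Ties at a positive bid go to the highest index, and ties at $0$ go to player $0$. Player $1$ always bids $Q$, so the welfare is $\Pr[Q>0]=1-u$.

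Given $Q>0$, no player $j>i$ bids $Q$ with probability $\prod_{j>i}(1-\frac1{jH_j})=H_i/H_k$. So player $i$ with value $1$ wins with probability $1/H_k$, and her utility is $(1-u-E[Q])/H_k=u$. A deviation to $b\le1$ must beat player $0$, and earns at most $(1-b)\Pr[Q\le b]\le u$. Players with value $0$ earn $0$ and cannot earn more. \qed
\end{proof}

Together with the previous section, the bound on $W$ also controls prices.

\begin{theorem}\label{thm:close}
If all shares are at most $1/k$, then in every coarse equilibrium
\[
|\Rev-\Sec|\le\frac{3\,\Opt}{\sqrt k}
\qquad\text{and}\qquad
\int_0^\infty|G-G_1|\le\frac{3\,\Opt}{\sqrt k}.
\]
\end{theorem}

\begin{proof}
Since $H_k>\ln k+0.577$, Theorem~\ref{thm:wel} gives $\Delta\le\Opt-W\le\frac{9}{16k}\Opt$. By Theorem~\ref{thm:master} and Lemma~\ref{lem:second},
\[
|\sqrt{\Rev}-\sqrt{\Sec}|\le2\sqrt{\Opt-W}\le\tfrac32\sqrt{\Opt/k}.
\]
Multiplying by $\sqrt{\Rev}+\sqrt{\Sec}\le2\sqrt{\Opt}$ proves the first claim. The second follows from Theorem~\ref{thm:master}, because $\Delta+2R\le\Delta+2W\le2\,\Opt$. \qed
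\end{proof}

\section{Revenue in Coarse Equilibria}

We begin with a common prior, where inequality \eqref{eq:main} turns out to be the only real constraint. Define
\[
L(\theta)=R(\theta)+W'(\theta).
\]
Since $L'(\theta)=(1-\theta)W''(\theta)$, this function decreases strictly on $(0,1]$ and increases strictly on $[1,\infty)$. We have $L(0^+)=nE[v_1]>\Opt$ and $L(1)=W<\Opt$. As $\theta\to\infty$, $L(\theta)$ tends to the top of the support, which exceeds $\Opt$ unless the prior is a point mass. Outside that case, the equation $L(\theta)=\Opt$ has exactly two roots $\theta_-<1<\theta_+$.

\begin{theorem}\label{thm:exact}
Let the players have a common prior that is not a point mass. The closure of the set of pairs $(\Rev,\Wel)$ of coarse equilibria is
\[
\Big\{(R(\theta),w)\ :\ \theta_-\le\theta\le\theta_+,\quad \max\{L(\theta),E[\min_iv_i]\}\le w\le\Opt\Big\}.
\]
In particular, the infimum of the revenue is $R(\theta_-)$ and its supremum is $R(\theta_+)$.
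\end{theorem}

\begin{proof}
Take a coarse equilibrium. At $\theta=\theta_\pm$, inequality \eqref{eq:main} gives
\[
(1-\theta)\Rev\ \ge\ W(\theta)-\theta\,\Opt\ =\ W(\theta)-\theta L(\theta)\ =\ (1-\theta)R(\theta).
\]
So $R(\theta_-)\le\Rev\le R(\theta_+)$, and $\Rev=R(\theta)$ for some $\theta\in[\theta_-,\theta_+]$. At this $\theta$, inequality \eqref{eq:main} reads $\Wel\ge L(\theta)$. Clearly $E[\min_iv_i]\le\Wel\le\Opt$. Thus the pair lies in the stated set, which is closed.

Conversely, take $\theta\in(\theta_-,\theta_+)$ and $w\in[E[\min_iv_i],\Opt]$ with $w>L(\theta)$. The corresponding pairs are dense in the set. Fix $0<\epsilon\le w-L(\theta)$. Each player converts her value into a quantile $q_i$ that is uniform on $(0,1)$, randomizing within atoms. The seed also contains a price $Q$ drawn from $G_\theta$ and an independent coin. On heads every player bids $Q+\epsilon q_i$, and on tails every player bids $Q+\epsilon(1-q_i)$.

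Ties have probability zero. A highest value wins on heads and a lowest value wins on tails, so we can bias the coin to make the welfare $w$. The revenue lies in $[R(\theta),R(\theta)+\epsilon]$. By symmetry,
\[
u_i\ \ge\ \frac{w-R(\theta)-\epsilon}{n}\ \ge\ \frac{W'(\theta)}{n}.
\]
A player who deviates to $b$ can win only if $Q\le b$. By Lemma~\ref{lem:poisson}(c), any deviation earns at most
\[
E\Big[\int_0^{v_i}e^{-\theta\Lambda(x)}dx\Big]=\int_0^\infty p_i(x)e^{-\theta\Lambda(x)}dx=\frac{W'(\theta)}{n}.
\]
So the profile is a coarse equilibrium. Now let $\epsilon\to0$. \qed
\end{proof}

For a point mass at $1$, the equation $L(\theta)=\Opt$ has the single root $\theta_-=1-1/n$, and $R(\theta_-)=1-n/e^{n-1}$ is the bound of \cite{FLN16}. For two uniform values, solving the equation numerically gives $\theta_-\approx0.408$ and $R(\theta_-)\approx0.075$. The worst priors are those in which high values are rare.

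\begin{lemma}\label{lem:rare}
For every $n\ge2$ there are common priors and coarse equilibria with $\Rev/\Sec$ arbitrarily close to $\frac{\sqrt n-1}{\sqrt n+1}$, and others with $\Rev/\Sec$ arbitrarily close to $\frac{\sqrt n+1}{\sqrt n-1}$.
\end{lemma}

\begin{proof}
Let each value be $1$ with probability $\lambda/n$ and $0$ otherwise. Fix $\theta$ and let $\lambda\to0$. Up to $O(\lambda^3)$,
\[
\Sec=\big(1-\tfrac1n\big)\tfrac{\lambda^2}2,\qquad \Opt=\lambda-\Sec,\qquad
R(\theta)=\tfrac{\theta^2\lambda^2}2,\qquad W'(\theta)=\lambda-\theta\lambda^2 .
\]
Hence $L(\theta)-\Opt=\frac{\lambda^2}2\big((\theta-1)^2-\frac1n\big)+O(\lambda^3)$. Any $\theta$ with $|\theta-1|<1/\sqrt n$ therefore lies in $(\theta_-,\theta_+)$ once $\lambda$ is small, and $R(\theta)/\Sec\to\theta^2/(1-1/n)$. Apply Theorem~\ref{thm:exact} and let $\theta\to1\mp1/\sqrt n$. \qed
\end{proof}

We now show that no prior is worse, and that symmetry matters only through concentration.

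\begin{theorem}\label{thm:hhi}
Suppose that $\sum_ip_i(x)^2\le h\Lambda(x)^2$ for all $x\ge0$, where $h<1$. Then every coarse equilibrium satisfies
\[
\frac{1-\sqrt h}{1+\sqrt h}\,\Sec\ \le\ \Rev\ \le\ \frac{1+\sqrt h}{1-\sqrt h}\,\Sec .
\]
\end{theorem}

\begin{proof}
We use the following inequality for sums of Bernoulli variables, proved in the Appendix.

\begin{proposition}\label{prop:bern}
Let $N$ be a sum of independent Bernoulli variables with means $p_i$, and let $\Lambda=\sum_ip_i$. If $-1<s<1$ and $\sum_ip_i^2\le s^2\Lambda^2$, then
\[
1-e^{-(1-s)\Lambda}\ \ge\ (1-s)\Pr[N\ge1]+\frac{s(1-s)}{1+s}\Pr[N\ge2].
\]
\end{proposition}

Let $s=\pm\sqrt h$ and $\theta=1-s$. Apply the proposition to each $N_x$ and integrate over $x$. Together with \eqref{eq:main} and $\Wel\le\Opt$, this gives
\[
s\,\Rev\ \ge\ W(\theta)-\theta\,\Opt\ \ge\ s\,\frac{1-s}{1+s}\,\Sec .
\]
Dividing by $s$ gives the lower bound when $s>0$ and the upper bound when $s<0$. \qed
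\end{proof}

The hypothesis holds with $h=1/k$ whenever each prior in the market belongs to at least $k$ players. For a common regular prior, $\Sec$ is at least $1-1/n$ times the revenue of the optimal auction, by the Bulow--Klemperer theorem \cite{BK96}. A first-price auction with no reserve therefore earns at least $(1-1/\sqrt n)^2$ of the optimal revenue in every coarse equilibrium.

The equilibria of Theorem~\ref{thm:exact} may ask low values to overbid. Forbidding this does not change the rate of convergence.

\begin{theorem}\label{thm:undom}
Let each of $n$ players have value $1$ with probability $1/n$ and $0$ otherwise. For all large $n$ there is a type-wise coarse equilibrium in which nobody bids above her value and $\Rev\le(1-\frac1{2\sqrt n})\Sec$.
\end{theorem}

\begin{proof}
Let $g=(1-1/n)^{n-1}$ be the probability that a given player has no opponent of value $1$. Then $\Opt=1-g+g/n$. Put
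\[
\delta=0.4/\sqrt n,\qquad y=-\ln g-\delta,\qquad u=e^{-y}=ge^\delta .
\]
For large $n$ we have $g<u<1$. Draw $Q$ from the distribution on $[0,1-u]$ defined by $g+(1-g)\Pr[Q\le b]=u/(1-b)$. Integrating gives $E[Q]=(1-u(1+y))/(1-g)$. Players of value $0$ bid $0$. Players of value $1$ bid $Q+\epsilon\xi_i$, where the $\xi_i$ are independent and uniform on $(0,1)$, and $0<\epsilon<\min\{u,1/n\}$. Nobody overbids, and players of value $0$ have nothing to gain.

A player of value $1$ who deviates to $b$ wins only if she has no opponent of value $1$ or $Q\le b$. So she earns at most $u$. In the profile she wins with probability $\Opt$, by symmetry, and independently of $Q$. She therefore earns at least
\[
\Opt\,(1-E[Q])-\epsilon=u\cdot\frac{\Opt}{1-g}\,\big(1+y-e^{-\delta}\big)-\epsilon .
\]
Since $-\ln g=1-\frac1{2n}+O(n^{-2})$ and $1-\delta-e^{-\delta}\ge-\delta^2/2$, we have
\[
1+y-e^{-\delta}\ge1-\frac{0.58}{n}-O(n^{-2}),\qquad
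\frac{1-g}{\Opt}=1-\frac1{(e-1)n}+O(n^{-2}).
\]
As $1/(e-1)>0.581$, her utility exceeds $u$ for large $n$ and small enough $\epsilon$. So the profile is a type-wise coarse equilibrium.

Its revenue is at most $\Opt\cdot E[Q]+\epsilon=1-2/e-\delta/e+O(1/n)$, while $\Sec=1-2/e+O(1/n)$. The ratio is at most $1-\delta/(e-2)+O(1/n)$, and $0.4/(e-2)>1/2$. \qed
\end{proof}

In this example all shares are $1/n$, $\Opt\le1$, and $G_1$ has mean $1-2/e$. So both estimates of Theorem~\ref{thm:close} have the right order.

\section{Simultaneous Auctions}

Finally, let finitely many items be sold in simultaneous first-price auctions, to players with independent valuations of finite expectation. Profiles and coarse equilibria are defined as before, with a vector of bids for each player.

Let each player choose, from her valuation and private coins, numbers $c_{ij}\ge0$ such that $\sum_{j\in S}c_{ij}\le v_i(S)$ for every set of items $S$. Let $W_j(\theta)$ be the function $W(\theta)$ of the single-item market with values $c_{1j},\dots,c_{nj}$.

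\begin{theorem}
In every coarse equilibrium, $\theta(\Wel-\Rev)+\Rev\ge\sum_jW_j(\theta)$ for all $\theta>0$.
\end{theorem}

\begin{proof}
Let $P^j$ be the price of item $j$, and define $\Psi_j$ and $d_j$ from it as in the proof of Lemma~\ref{lem:dev}. Player $i$ deviates by bidding $d_j(c_{ij})$ on each item $j$. This is an average of deterministic deviations, so it is not profitable. If she wins the set $S$, she earns at least $\sum_{j\in S}(c_{ij}-d_j(c_{ij}))$. Hence $u_i\ge\sum_jE[\Psi_j(c_{ij})]$. As in Lemmas~\ref{lem:dev} and~\ref{lem:main}, $\theta\sum_iE[\Psi_j(c_{ij})]\ge W_j(\theta)-E[P^j]$. Now sum over $j$. \qed
\end{proof}

For additive players take $c_{ij}=v_i(\{j\})$, and let $\Sec$ be the revenue of separate second-price auctions. The bounds on welfare and revenue in Theorems~\ref{thm:wel}, \ref{thm:close} and~\ref{thm:hhi} then follow by the same proofs, provided that their hypotheses hold for each item. A player's values for different items may be correlated, and she needs to have no regret only for all items together.

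\appendix

\section{Missing Proofs}

\noindent {\bf Proof of Proposition~\ref{prop:dist}:}
Put $D=G-G_1$, $\theta_1=1/(1+\delta)$ and $\theta_2=1/(1-\delta)$. Let $\kappa(b)=1+\delta$ where $D(b)\ge0$, and $\kappa(b)=1-\delta$ elsewhere.

\smallskip
\noindent {\bf Step 1: the deviation.}
The function $K(b)=\int_0^b\kappa$ is increasing and bi-Lipschitz on $[0,\infty)$. The equation
\[
y(t)=\int_t^{t_0}\big(a(s)-K^{-1}(y(s))\big)^+ds,\qquad 0\le t\le t_0,
\]
has a solution by Picard iteration, since the integrand is Lipschitz in $y$ and bounded by the integrable function $a$. Let $\gamma=K^{-1}(y)$ on $[0,t_0]$ and $\gamma=0$ afterwards. Then $\gamma$ is non-increasing and absolutely continuous, and $-\gamma'=(a-\gamma)^+/\kappa(\gamma)$ almost everywhere.

We claim that $\beta_{\theta_1}\le\gamma\le\beta_{\theta_2}$. Wherever $\gamma>\beta_{\theta_2}$ we have $-\gamma'\le\theta_2(a-\beta_{\theta_2})=-\beta_{\theta_2}'$. A positive gap $\gamma-\beta_{\theta_2}$ could thus never shrink as $t$ grows, yet the gap is zero at $t_0$. Wherever $\gamma<\beta_{\theta_1}$ we have $-\gamma'\ge\theta_1(a-\beta_{\theta_1})=-\beta_{\theta_1}'$, and the same argument applies.

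In particular $\gamma\le a$, and $z:=\gamma(0)\ge W(\theta_1)$. The substitution $b=\gamma(t)$ shows that $\int_0^\infty(a-\gamma)\phi(\gamma)\,dt=\int_0^z\kappa\phi$ for bounded measurable $\phi$. So Lemma~\ref{lem:dev} gives
\begin{equation}\label{eq:vsG}
\Wel-\Rev\ \ge\ \int_0^z\kappa\,G .
\end{equation}

\noindent {\bf Step 2: its loss against $G_1$.}
For $0<t<t_0$ let $\pi_t(b)=(a(t)-b)G_1(b)$. By the identity in Lemma~\ref{lem:poisson}(c) and the monotonicity of $a$, this function is non-decreasing up to $\beta_1(t)$ and non-increasing afterwards. So the loss $\ell_t(b)=\pi_t(\beta_1(t))-\pi_t(b)$ is non-negative, and by Step 1,
\[
\ell_t(\gamma(t))\le\ell_t(\beta_{\theta_1}(t))+\ell_t(\beta_{\theta_2}(t)).
\]
Let $J(\theta)=\int_0^{t_0}\ell_t(\beta_\theta(t))\,dt$ and $X(\theta)=\int_{W(\theta)}^\infty(1-G_1)$. Note that $X(1)=0$. By Lemma~\ref{lem:poisson}(a,b),
\[
\int_0^{t_0}\pi_t(\beta_\theta(t))\,dt=\frac1\theta\int_0^{W(\theta)}G_1=\frac{W(\theta)-R+X(\theta)}{\theta},
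\]
which equals $W-R$ at $\theta=1$. It follows that
\begin{equation}\label{eq:vsG1}
\int_0^z\kappa\,G_1=\int_0^{t_0}\pi_t(\gamma(t))\,dt\ \ge\ W-R-J(\theta_1)-J(\theta_2).
\end{equation}
It also follows, using Lemma~\ref{lem:poisson}(d), that
\begin{equation}\label{eq:loss}
J(\theta)+\frac{X(\theta)}\theta=W-R-\frac{W(\theta)-R}{\theta}\ \le\ R\Big(\theta+\frac1\theta-2\Big).
\end{equation}
The right side is $R\delta^2/(1+\delta)$ at $\theta_1$ and $R\delta^2/(1-\delta)$ at $\theta_2$.

\smallskip
\noindent {\bf Step 3: comparison.}
Subtract \eqref{eq:vsG1} from \eqref{eq:vsG}. Since $\kappa D=D+\delta|D|$ and $\int_0^\infty D=R-\Rev$, we obtain
\[
\Delta+J(\theta_1)+J(\theta_2)\ \ge\ \delta\int_0^z|D|-\int_z^\infty D .
\]
Because $D\le1-G_1$, we have $-D\ge\delta|D|-(1+\delta)(1-G_1)$ everywhere. Also $\int_z^\infty(1-G_1)\le X(\theta_1)$. Therefore, by \eqref{eq:loss},
\[
\delta\int_0^\infty|D|\ \le\ \Delta+J(\theta_1)+\frac{X(\theta_1)}{\theta_1}+J(\theta_2)\ \le\ \Delta+\frac{2R\delta^2}{1-\delta^2}. \quad\qed
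\]

\medskip
\noindent {\bf Proof of Proposition~\ref{prop:convex}:}
We must show that $C(w)=H'(w)^2+H''(w)$ is non-negative. With $c=w+1$ we have $H'(w)=\sum_{j\ge0}(c+j)^{-2}$ and $H''(w)=-2\sum_{j\ge0}(c+j)^{-3}$. Hence
\[
C(w)-C(w+1)=\frac2{c^2}\Big(H'(w)-\frac1{2c^2}-\frac1c\Big).
\]
This is positive, because $H'(w)-1/(2c^2)$ is the trapezoid estimate of $\int_c^\infty x^{-2}dx=1/c$, and the integrand is strictly convex. Since $C(w+j)\to0$ as $j\to\infty$, we get $C(w)>0$. \qed

\medskip
\noindent {\bf Proof of Proposition~\ref{prop:bern}:}
We may assume $\Lambda>0$. For $r\in[0,1]$ let $N(r)$ be the sum with means $rp_i$, and let
\[
f(r)=1-(1-s)\Pr[N(r)\ge1]-\frac{s(1-s)}{1+s}\Pr[N(r)\ge2].
\]
We must show $f(1)\ge e^{-(1-s)\Lambda}$. As $f(0)=1$, it is enough that $f'\ge-(1-s)\Lambda f$ on $(0,1]$. Since $r\frac{d}{dr}\Pr[N(r)\ge j]=j\Pr[N(r)=j]$, this condition is
\[
r\Lambda f(r)\ \ge\ \Pr[N(r)=1]+\frac{2s}{1+s}\Pr[N(r)=2].
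\]
The hypothesis is unchanged when all $p_i$ are multiplied by $r$, so it suffices to prove this for $r=1$.

Write $\rho_j=\Pr[N=j]$ and $M=E[\min\{N,2\}]$, and let $N_{-i}$ be the sum without its $i$th term. Expanding the definition of $f$ gives
\[
(1+s)f(1)=\rho_0+s(\rho_0+\rho_1)+s^2M .
\]
So our goal is
\begin{equation}\label{eq:goal}
s^2\Lambda M\ \ge\ (\rho_1-\Lambda\rho_0)+s\big(\rho_1+2\rho_2-\Lambda(\rho_0+\rho_1)\big).
\end{equation}
For each $j\ge0$ we have
\[
E[N\,1_{N\le j+1}]=\sum_ip_i\Pr[N_{-i}\le j],\qquad
\Pr[N\le j]=\Pr[N_{-i}\le j]-p_i\Pr[N_{-i}=j].
\]
Taking $j=0$ and $j=1$, the two brackets in \eqref{eq:goal} equal $\sum_ip_i^2\Pr[N_{-i}=0]$ and $\sum_ip_i^2\Pr[N_{-i}=1]$. As $s\le1$, the right side of \eqref{eq:goal} is at most $\sum_ip_i^2\Pr[N_{-i}\le1]$.

We claim that $\Lambda\Pr[N_{-i}\le1]\le M$ for every $i$. Indeed,
\[
M=E[\min\{N_{-i},2\}]+p_i\Pr[N_{-i}\le1].
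\]
Writing $N_{-i,-l}$ for the sum without terms $i$ and $l$, we also have
\begin{align*}
E[\min\{N_{-i},2\}]\ \ge\ E[N_{-i}1_{N_{-i}\le2}]&=\sum_{l\ne i}p_l\Pr[N_{-i,-l}\le1]\\
&\ge(\Lambda-p_i)\Pr[N_{-i}\le1].
\end{align*}
This proves the claim. The right side of \eqref{eq:goal} is therefore at most $(M/\Lambda)\sum_ip_i^2\le s^2\Lambda M$, as required. \qed

\end{document}
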